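\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Ob}{\breve{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nn}{\mathcal{N}^{\mathrm{naive}}}
\newcommand{\MDr}{\mathcal{M}_{Dr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\ov}{\overline}
\newcommand{\T}{^{\mathsf T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
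\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[RZ-spaces for wildly ramified unitary groups]{Flat Rapoport-Zink spaces for wildly ramified unitary groups of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E|F$ be a ramified quadratic extension of $2$-adic fields. Kirch constructed an RZ-space for $\GU(1,1)$ over $E|F$ and identified it with Drinfeld's formal half plane. His straightening condition depends on an exceptional isomorphism and exists only in dimension $2$. We give a straightening condition for every dimension and every signature $(r,s)$, in terms of a quadratic form on the display and its Clifford algebra. We prove that it defines a flat and normal formal scheme with reduced special fiber, and that in Kirch's case this is the Drinfeld space. Flatness is deduced from a theorem on the equations of symmetric matrices with totally singular image in characteristic $2$.
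\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Rapoport-Zink space (RZ-space) parametrizes $p$-divisible groups with extra structure inside a fixed isogeny class \cite{RZ}. For a ramified unitary group the obvious moduli problem is in general not flat, and one has to find further conditions that make it so. For $p=2$ there is a second difficulty. The type of the polarization no longer determines the underlying hermitian lattice, so the obvious moduli problem is too large even on its generic fiber.

Kirch \cite{Ki} overcame both difficulties for split $\GU(1,1)$. He defined a closed formal subscheme of the naive space by a \emph{straightening condition} and proved that it is isomorphic to the Drinfeld moduli space $\MDr$, which extends a theorem of Kudla and Rapoport \cite{KR}. His condition uses a second polarization, whose existence reflects the isomorphism $\mathrm{GSp}_2\cong\GL_2$. It has no analogue in higher dimensions, and he left the general case open \cite[Introduction and Rem.~5.3]{Ki}.

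This paper treats all dimensions and all signatures. The level is that of \cite{Ki}, which is the $2$-adic counterpart of the self-dual level of Pappas \cite{Pa}.
\smallskip

Let $F|\mathbb{Q}_2$ be finite and let $E|F$ be a ramified quadratic extension. There are uniformizers $\Pi\in E$ and $\pi_0\in F$ with $\Pi^2-t\Pi+\pi_0=0$, where one of the following holds \cite[\S2]{Ki}:
\begin{itemize}
\item[(R-P)] $t=0$. We put $\varepsilon=2$.
\item[(R-U)] $\pi_0\mid t\mid 2$. We put $\varepsilon=t$.
\end{itemize}
The two cases will be handled together. Put $t_1=t/\pi_0$ and $\theta=(\Pi-\ov\Pi)/\varepsilon$, so that $\theta=\Pi$ in the case (R-P) and $\theta$ is a unit in the case (R-U). Let $\Ob$ and $\Ob_F$ be the rings of integers of the completed maximal unramified extensions of $E$ and $F$, and let $k$ be their residue field. We write $\varpi,\ov\varpi$ for $\Pi,\ov\Pi$ when they are regarded as scalars in $\Ob$.

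Fix $r\geq s\geq0$, and suppose first that $n=r+s$ is even. The naive space $\Nn_{r,s}$ over $\Ob$ classifies tuples $(X,\iota,\lambda,\varrho)$. Here $X$ is a formal $O_F$-module of dimension $n$ and height $2n$, $\iota$ is an $O_E$-action of signature $(r,s)$, $\lambda$ is a polarization of the same type as in \cite{Ki}, and $\varrho$ is a quasi-isogeny to a framing object. The homomorphism $\lambda\circ\iota(\theta)$ defines a symmetric bilinear form $\psi$ on the display of $X$.

We call a point \emph{even} if $\psi$ is the polar form of a quadratic form $q$ on the display. Although $2$ is a zero divisor in the base, $q$ turns out to be unique, and its existence is a closed condition. For an even point the de Rham module $D$ of $X$ has a Clifford algebra $\Cl(D)$. Let $\cF\subseteq D$ be the Hodge filtration. In Section~\ref{LA} we write down an explicit lift $\rho$ to $\Cl(D)$ of a universal norm one scalar $a=1+\pi_0u+v\Pi$, and we put $\chi=1+\pi_0u+v\varpi$.

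\begin{defn}
A point of $\Nn_{r,s}$ satisfies the \emph{straightening condition} if it is even and
\[
\rho\equiv\chi^{(s-r)/2}\mod\Cl(D)\cF,\qquad \cF^{\,s+1}\subseteq\Cl(D)\cdot(\Pi-\varpi)D .
\]
These points form a subfunctor $\cN_{r,s}\subseteq\Nn_{r,s}$.
\end{defn}

The first congruence is a square root of the Kottwitz condition $\det(a\mid\cF)=\chi^{s-r}$. The second is the wedge condition of \cite{Pa}, with the exterior algebra replaced by the Clifford algebra. For odd $n$ we define $\Nn_{r,s}$ and $\cN_{r,s}$ as special cycles of unit norm in $\Nn_{r+1,s}$ and $\cN_{r+1,s}$, see Section~\ref{ODD}.

\begin{thm}\label{main}
Let $E|F$ be any ramified quadratic extension, let $r\geq s\geq0$, and fix any framing object.
\begin{enumerate}
\item $\cN_{r,s}$ is a closed formal subscheme of $\Nn_{r,s}$.
\item $\cN_{r,s}$ is normal and flat over $\Ob$ of relative dimension $rs$. Its special fiber is reduced, and it is normal if $r>s$.
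\item $\cN_{r,s}$ contains every flat closed formal subscheme of $\Nn_{r,s}$ whose points are even. Its $k$-valued points are the even points for which $\iota(\Pi)$ has rank at most $s$ on $\Lie X$.
\item For $(r,s)=(1,1)$ and the framing object of \cite{Ki}, Kirch's morphism $\eta$ induces an isomorphism $\MDr\widehat\otimes_{\Ob_F}\Ob\xrightarrow{\sim}\cN_{1,1}$.
\end{enumerate}
\end{thm}

The framing object need not be supersingular, and for every $(r,s)$ there is one for which $\cN_{r,s}$ is non-empty. By part (4) and \cite{Ki}, our condition is equivalent to Kirch's when the latter is defined. We do not treat other parahoric levels, or $2$-divisible groups with an \'etale part.
\smallskip

The closest earlier results concern local models. For $p>2$ and signature $(n-1,1)$, flat moduli descriptions are due to Pappas \cite{Pa}, Smithling \cite{Sm} and Luo \cite{Lu1}. Luo \cite{Lu2} has also proved flatness of Pappas's model for $r>s$ and odd $p\geq2s-1$. For $p=2$, Yang \cite{Ya} studies odd $n$ and signature $(n-1,1)$. He defines local models by flat closure and obtains a moduli description when $E|F$ is of type (R-U) with $|t|=|\pi_0|$. He also reports on an unpublished manuscript of Kirch, in which flatness is asserted without proof for even $n$, signature $(n-1,1)$ and other levels. Group-theoretic local models exist in great generality \cite{AGLR,FHLR}, and \cite{LRVW} gives moduli descriptions of their v-sheaves, which do not see nilpotents. None of these works supplies a condition on $2$-divisible groups as in Theorem~\ref{main}.

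Several ideas are taken from this literature. Quadratic refinements of hermitian forms and the condition $q(\cF)=0$ occur in the local models of Kirch and Yang, and a halved trace occurs in Yang's charts. The reduction of flatness to a question on symmetric matrices goes back to \cite{Pa,PR}. Luo \cite{Lu2} uses good filtrations for that question when $p>2$ and mentions, without details, an approach by invariant theory. Our use of good filtrations follows Donkin \cite{Do1}, and Pfaffian spanning sets for invariants appear in the work of Lopatin and Zubkov \cite{LZ}.
\smallskip

Section~\ref{LA} contains the linear algebra, and Section~\ref{LM} proves that the local model is flat. Sections~\ref{EV} and~\ref{ODD} define the moduli problems and prove Theorem~\ref{main} for even and odd $n$. The theorem on symmetric matrices that is used in Section~\ref{LM} is proved in Section~\ref{SYM}, which is independent of the other sections.

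\section{Preliminaries on hermitian modules and Clifford algebras}\label{LA}

Let $R$ be an $\Ob$-algebra. The polar form of a quadratic form $q$ is $\psi(x,y)=q(x+y)-q(x)-q(y)$. A submodule is \emph{totally singular} if $q$ vanishes on it.

\begin{defn}
An \emph{even module} of rank $2m$ over $R$ is a locally free $O_E\otimes_{O_F}R$-module $D$ of rank $2m$, with a perfect $R$-bilinear form $\Phi$ and a quadratic form $q\colon D\to R$ with polar form $\psi$, such that
\begin{equation}\label{even}
\begin{aligned}
\Phi(\Pi x,y)&=\Phi(x,\ov\Pi y),&\qquad \psi(x,y)&=\Phi(x,\Pi y),\\
\Phi(x,x)&=t_1q(x),& q(\Pi x)&=\pi_0q(x).
\end{aligned}
\end{equation}
\end{defn}

Let $\ell\colon E\to F$ be the $F$-linear map with $\ell(1)=1$ and $\ell(\Pi)=0$. The standard example is $\Lambda_R=\Lambda\otimes_{O_F}R$, where
\[
\Lambda=\bigoplus_{i=1}^m(O_Ee_i\oplus O_Ef_i),\quad q\Big(\sum a_ie_i+b_if_i\Big)=\sum\ell(a_i\ov{b}_i),\quad\Phi(x,y)=\psi(x,\Pi^{-1}y).
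\]
Put $e_i'=\Pi e_i$ and $f_i'=-\ov\Pi f_i$. The vectors $e_i,e_i',f_i,f_i'$ form an $O_F$-basis of $\Lambda$ on which $q$ vanishes, and the non-zero values of $\psi$ on this basis are $\psi(e_i,f_i)=1$ and $\psi(e_i',f_i')=\pi_0$. For use in odd dimension we fix a unit $c\in\Ob^\times$ and put $x_0=e_1+cf_1$, so that $q(x_0)=c$.

\begin{lem}\label{normal}
Let $\varpi$ be nilpotent in $R$ and let $D$ be an even module of rank $2m$. The scheme of isomorphisms $\Lambda_R\to D$ is smooth and surjective over $R$. If $x\in D$ and $q(x)=c$, the same holds for the scheme of isomorphisms that send $x_0$ to $x$.
\end{lem}

\begin{proof}
By \eqref{even}, the pair $(\Phi,q)$ is determined by the values $q(z_j)$, $\psi(z_i,z_j)$ and $\Phi(z_i,z_j)$, $i<j$, on an $O_E\otimes R$-basis $(z_j)$. These values define a morphism from the smooth scheme of bases to an affine space, and our scheme is one of its fibers. We show that the morphism is smooth and that this fiber is non-empty. For both we may assume that $R$ is an algebraically closed field. Then $2=t=\pi_0=0$, and $q$ comes from a form on $D/\Pi D$ with perfect polar form.

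Given $y_j\in D$, put $c_{ij}=\psi(z_i,y_j)$. This matrix can be prescribed arbitrarily. Moving $z_j$ to first order in the direction $y_j$ changes $q(z_j)$ by $c_{jj}$ and $\psi(z_i,z_j)$ by $c_{ij}+c_{ji}$. Replacing $z_j$ by $z_j+\Pi y_j$ preserves these values and changes $\Phi(z_i,z_j)$ by $c_{ij}+c_{ji}$. Taking $(c_{ij})$ upper triangular, we see that the differential is surjective, and also that every isometry $\Lambda_R/\Pi\Lambda_R\to D/\Pi D$ lifts to an isomorphism. Such isometries exist.

For the second assertion, use bases whose first vector is $x_0$, resp.\ $x$, and omit the value $q(z_1)$. The argument then only needs $y_1=0$, and Witt's theorem provides the isometry.
\end{proof}

In particular the group scheme $\cG=\operatorname{Aut}(\Lambda_{\Ob})$ and the stabilizer of $x_0$ in $\cG$ are flat over $\Ob$. If $\varpi$ is invertible in $R$, then $\Lambda_R=D_+\oplus D_-$, where $\Pi$ acts by $\varpi$ on $D_+$ and by $\ov\varpi$ on $D_-$. The two summands are totally singular and dual to each other. Thus the generic fiber of $\cG$ is $\GL(D_+)$.

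The element $a=1+\pi_0u+v\Pi$ has norm $1$ on the flat $\Ob$-scheme
\[
\mathcal{T}=\Spec\Ob[u,v]/(2u+t_1v+v^2+tuv+\pi_0u^2).
\]
Its image $\chi=1+\pi_0u+v\varpi$ is a unit on $\mathcal{T}$. Define $\rho\in\Cl(\Lambda)\otimes_{O_F}\mathcal{O}(\mathcal{T})$ by
\begin{equation}\label{rho}
\rho=\prod_{i=1}^m\Big(1+(\pi_0ue_i+ve_i')f_i+\big((u+t_1v)e_i'-ve_i\big)f_i'+(v^2+tuv+\pi_0u^2)\,e_ie_i'f_i'f_i\Big).
\end{equation}

\begin{lem}\label{rhoinv}
The element $\rho$ is invariant under $\cG$.
\end{lem}

\begin{proof}
By flatness it suffices to check this on points of $\cG\times\mathcal{T}$ with values in an algebraically closed field $K\supseteq\Ob$. Let $L\subseteq\Lambda_K$ be spanned by the $e_i,e_i'$. Then $\Cl(\Lambda_K)=\End(\bigwedge L)$, where $e_i,e_i'$ act by multiplication and $f_i,f_i'$ by contraction. We have
\begin{equation}\label{rhowedge}
\rho=\textstyle\bigwedge(a\mid L).
\end{equation}
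Indeed, this reduces to $m=1$, where one evaluates \eqref{rho} on $1,e_1,e_1'$ and $e_1\wedge e_1'$. Hence $\rho$ is an element of the Clifford group that lifts $a$. For $g\in\cG(K)$, the element $g(\rho)$ is another lift of $a$ with the same spinor norm, so $g(\rho)=\pm\rho$. The sign is $+$ because $\cG_K$ is connected.
\end{proof}

Thus $\rho$ is defined for every even module that is \'etale locally isomorphic to $\Lambda_R$. Let $D$ be such a module, and let $0\leq s\leq m$.

\begin{defn}\label{straight}
A \emph{filtration of type $s$} is an $O_E$-stable, totally singular $R$-submodule $\cF\subseteq D$, locally a direct summand of rank $2m$, such that $\Phi(\cF,\cF)=0$ and $\Pi$ has characteristic polynomial $(T-\varpi)^{2m-s}(T-\ov\varpi)^s$ on $D/\cF$. It is \emph{straight} if
\begin{itemize}
\item[(S1)] $\rho\equiv\chi^{s-m}$ modulo the left ideal $\Cl(D)\cF$, identically on $\mathcal{T}$;
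\item[(S2)] $y_0y_1\cdots y_s\in\Cl(D)\cdot(\Pi-\varpi)D$ for all $y_0,\dots,y_s\in\cF$.
\end{itemize}
\end{defn}

Both $\cF$ and $(\Pi-\varpi)D$ are totally singular local direct summands. So the quotients of $\Cl(D)$ by the two left ideals are locally free, and (S1) and (S2) are closed conditions on $\Spec R$.

\begin{lem}\label{generic}
Over $\Ob[1/\varpi]$, the filtrations of type $s$ of $\Lambda$ are parametrized by $\Gr(s,D_+)$, and all of them are straight.
\end{lem}

\begin{proof}
A filtration has the form $\cF_+\oplus\cF_-$, where $\cF_+\subseteq D_+$ has rank $s$ and $\cF_-\subseteq D_-$ is its annihilator. Condition (S2) holds because the elements of $\cF$ anticommute and $D_-=(\Pi-\varpi)D$.

The Grassmannian is reduced and homogeneous under $\cG$, so it suffices to check (S1) at one $K$-valued point. Let $L'\subseteq L$ be the sum of $L\cap D_-$ and an $s$-dimensional subspace of $L\cap D_+$. Let $\cF$ be the sum of $L'$ and its annihilator in the span of the $f_i,f_i'$. Then $\cF$ has type $s$, and $\Cl(\Lambda_K)\cF$ is the annihilator of the line $\det L'\subseteq\bigwedge L$. By \eqref{rhowedge}, $\rho$ acts on this line by $\chi^{s-m}$.
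\end{proof}

\section{The local model}\label{LM}

Let $r\geq s\geq0$, $n=r+s\geq 1$ and $m=\lceil n/2\rceil$. Let $\rM$ be the projective $\Ob$-scheme of straight filtrations $\cF\subseteq\Lambda_R$ of type $s$. For odd $n$ we require in addition that
\begin{equation}\label{oddcond}
(\Pi-\varpi)x_0\in\cF .
\end{equation}
On the generic fiber, \eqref{oddcond} confines $\cF_+$ to a hyperplane. So in both cases the generic fiber of $\rM$ is $\Gr(s,n)$, of dimension $rs$.

\begin{thm}\label{locmod}
The scheme $\rM$ is normal and flat over $\Ob$. Its special fiber is reduced, and it is normal if $r>s$. A filtration $\cF\subseteq\Lambda_k$, satisfying \eqref{oddcond} if $n$ is odd, lies in $\rM(k)$ if and only if $\Pi$ has rank at most $s$ on $\Lambda_k/\cF$.
\end{thm}

\begin{proof}
Put $V=\Lambda_k/\Pi\Lambda_k$. For even $n$ let $\mathcal{H}=\cG$ and $V_0=V$. For odd $n$ let $\mathcal{H}$ be the stabilizer of $x_0$ and $V_0=x_0^\perp\subseteq V$. Then $V_0$ is a non-degenerate quadratic space of dimension $n$. The flat group $\mathcal{H}$ acts on $\rM$ and on the flat closure $\rM'\subseteq\rM$ of the generic fiber. By the proof of Lemma~\ref{normal}, $\mathcal{H}(k)$ maps onto $\mathrm{O}(V)$, resp.\ onto the stabilizer of $x_0$ in $\mathrm{O}(V)$. The kernel is the vector group $\mathcal{U}$ of all $1+\Pi C$ such that $\psi(\cdot,C\cdot)$ is a symmetric form on $V$, resp.\ on $V/kx_0$.

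\emph{Reduction to one point.} The image $\ov\cF\subseteq V$ of $\cF\in\rM(k)$ is a totally singular subspace of $V_0$. In particular it does not contain $x_0$. As $\cF$ is its own orthogonal for $\Phi$, the element $1+\Pi C$ fixes $\cF$ if and only if $\psi(\ov\cF,C\ov\cF)=0$. So the only possible fixed point of $\mathcal{U}$ is $\cF_0=\Pi\Lambda_k$. By Borel's fixed point theorem, every non-empty closed $\mathcal{U}$-stable subset of $\rM_k$ contains $\cF_0$. In particular $\cF_0\in\rM'_k$, and it suffices to prove near $\cF_0$ that $\rM_k=\rM'_k$ and that this scheme is reduced, resp.\ normal.

\emph{The tangent cone.} Identify $V$ with the span of the $e_i,f_i$, and identify $V^*$ with $V$ by $\psi$. Choose a bilinear form $\beta$ on $V$ with $\beta(x,x)=q(x)$. Near $\cF_0$ we have $\cF=\{\Pi x+Zx\mid x\in V\}$ for a matrix $Z\colon V^*\to V$. We claim that on the tangent cone of $\rM_k$ at $Z=0$, the matrix $Z$ is symmetric and satisfies the equations (Z1)--(Z4) of Theorem~\ref{SYMthm}.

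The condition $\Phi(\cF,\cF)=0$ reads $\psi(x,Zy)+\psi(Zx,y)+\Phi(Zx,Zy)=0$, and its linear part says that $Z$ is symmetric. The condition $q(\cF)=0$ reads $q(Zx)=0$, which is (Z1). Condition (S2) is (Z4), because the quotient of $\Cl(\Lambda_k)$ by $\Pi\Lambda_k$ is $\Cl(V)$.

For (S1), note that the elements $\Pi x$ are central in $\Cl(\Lambda_k)$. The quotient by the left ideal generated by $\cF$ is identified with $\Cl(V)$ by
\[
w\cdot\Pi x_1\cdots\Pi x_j\longmapsto w\cdot Zx_1\cdots Zx_j,\qquad w\in\Cl(V).
\]
On $\mathcal{T}_k=\Spec k[u,v]/(v^2+t_1v)$ we have $\chi=1$. First put $v=0$ in \eqref{rho}. Then put $u=0$ and take the coefficient of $v$ with respect to the basis $1,v$. This gives
\[
\prod_i(1+u\,Ze_i\cdot Zf_i)=1,\qquad \sum_i(f_i\cdot Ze_i+e_i\cdot Zf_i)+(\text{terms of degree}\geq2)=0 .
\]
Applying the linear form $\ev_\beta$ of \eqref{wick}, we obtain (Z3) from the first equation and (Z2) from the linear part of the second. This proves the claim. For odd $n$, condition \eqref{oddcond} says that $Zx_0=0$, so $Z$ is a symmetric map $V_0^*\to V_0$.

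Hence the tangent cones of $\rM'_k\subseteq\rM_k$ at $\cF_0$ are closed subschemes of the scheme $\mathcal{Z}_s(V_0)$ of Theorem~\ref{SYMthm}. This scheme is reduced and has dimension at most $rs$. It is irreducible if $r>s$, and $\mathrm{O}(V)$ permutes its components transitively if $r=s$. The tangent cone of $\rM'_k$ has dimension $rs$ and is stable under $\mathcal{H}(k)$. Therefore both tangent cones equal $\mathcal{Z}_s(V_0)$. It follows that the local rings of $\rM_k$ and $\rM'_k$ at $\cF_0$ coincide. They are reduced, and normal if $r>s$, since this holds for their associated graded ring.

So $\rM_k=\rM'_k$. As $\rM'$ is flat, Nakayama's lemma gives $\rM=\rM'$. A flat $\Ob$-scheme of finite type with smooth generic fiber and reduced special fiber is normal, by Serre's criterion.

\emph{The $k$-valued points.} Let $\cF$ be as in the last assertion. Then $\cF\cap\Pi\Lambda_k=\Pi\ov\cF^\perp$, so the rank of $\Pi$ on $\Lambda_k/\cF$ is $j=\dim\ov\cF$. Condition (S2) says that $j\leq s$. Two filtrations with the same $\ov\cF$ differ by a symmetric form on $\ov\cF$, so they are conjugate under $\mathcal{U}$. By Witt's theorem, the filtrations with a given $j$ form one $\mathcal{H}(k)$-orbit, of dimension $j(n-j)$. Since $\dim\rM_k=rs$, the orbit with $j=s$ lies in $\rM(k)$.

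If $j<s$, choose a totally singular $V_1$ of dimension $s$ with $\ov\cF\subseteq V_1\subseteq V_0$, and let $\widetilde V_1\subseteq\Lambda_k$ be its preimage. Then $\Phi$ induces a symplectic form on $\widetilde V_1/\Pi V_1^\perp$, and $\cF$ is the preimage of a Lagrangian subspace. The preimage of a general Lagrangian subspace has $j=s$. As $\rM_k$ is closed, $\cF\in\rM(k)$.
\end{proof}

\begin{rmk}
For $s\geq1$, the condition $q(\cF)=0$ together with the conditions of Kottwitz and Pappas never defines a flat scheme. Indeed, every symmetric $Z\colon V_0^*\to V_0$ is a tangent vector to that scheme at $\cF_0$, because $\tr(Z\psi)=0$ in characteristic $2$. On $\rM$ we have the non-trivial linear equation $\tr(Z\beta)=0$.
\end{rmk}

\section{The moduli problem in even dimension}\label{EV}

In this section $n=r+s=2m$.

\subsection{The naive moduli problem}

Let $S$ be an $\Ob$-scheme on which $\varpi$ is locally nilpotent. We consider triples $(X,\iota,\lambda)$ over $S$, where
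\begin{itemize}
\item $X$ is a formal $O_F$-module of dimension $n$ and height $2n$;
\item $\iota\colon O_E\to\End(X)$ extends the $O_F$-action, and $\iota(\Pi)$ has characteristic polynomial $(T-\varpi)^r(T-\ov\varpi)^s$ on $\Lie X$;
\item $\lambda\colon X\to X^\vee$ is a polarization whose Rosati involution induces the conjugation on $O_E$. It is principal in the case (R-P) and has kernel $X[\Pi]$ in the case (R-U).
\end{itemize}
A \emph{framing object} is any such triple $(\bX,\iota_\bX,\lambda_\bX)$ over $k$. Let $\Nn_{r,s}(S)$ be the set of isomorphism classes of tuples $(X,\iota,\lambda,\varrho)$, where $\varrho$ is an $O_E$-linear quasi-isogeny from $X$ to $\bX$ over $S\otimes k$ with $\varrho^*\lambda_\bX=\lambda$. By \cite[Thm.~2.16, Prop.~2.9]{RZ}, this functor is a formal scheme, locally formally of finite type over $\Ob$.

We use the equivalence between formal $O_F$-modules and nilpotent $O_F$-displays over rings $R$ in which $\pi_0$ is nilpotent. See \cite{Ah,ACZ}, and \cite{Zi,La} for $F=\mathbb{Q}_2$. Let $W(R)$ be the ring of $O_F$-Witt vectors, $\sigma$ its Frobenius, $I$ the kernel of $W(R)\to R$, and $\sigma_1\colon I\to W(R)$ the inverse of the Verschiebung. A display $\mathcal{P}=(P,Q,\mathbf{F},\mathbf{F}_1)$ has a decomposition $P=P_0\oplus P_1$ with $Q=IP_0\oplus P_1$. The map $\mathbf{F}|_{P_0}\oplus\mathbf{F}_1|_{P_1}$ linearizes to an isomorphism $\Psi\colon\sigma^*P\to P$. Nilpotence means that an iterate of $\mathbf{V}^\sharp=(\pi_0\oplus1)\Psi^{-1}$ vanishes modulo $I+\pi_0W(R)$. We put $D=P/IP$ and $\cF=Q/IP$, so that $D/\cF=\Lie X$.

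Duals are those of the theory of displays. Thus homomorphisms $X\to X^\vee$ correspond to \emph{bilinear forms on $\mathcal{P}$}, that is, to bilinear maps $b\colon P\times P\to W(R)$ with $b(Q,Q)\subseteq I$ and $b(\mathbf{F}_1y,\mathbf{F}_1y')=\sigma_1b(y,y')$. They form a torsion-free $O_F$-module. Let $\langle\,,\rangle$ be the form attached to $\lambda$, and put
\[
\psi(x,y)=\langle\theta x,y\rangle,\qquad\Phi(x,y)=\psi(x,\Pi^{-1}y).
\]
The form $\psi$ is symmetric since $\ov\theta=-\theta$. In both cases, the condition on $\ker\lambda$ says that $\Phi$ is a perfect bilinear form on $\mathcal{P}$. The module $D$ is locally free over $O_E\otimes R$. This holds at geometric points, where $P$ is free over a discrete valuation ring $O_E\otimes W(R)$, and it follows in general by Nakayama's lemma and a count of ranks.

\subsection{The straightening condition}

\begin{defn}
A \emph{quadratic form on $\mathcal{P}$} is a quadratic form $q\colon P\to W(R)$ with $q(Q)\subseteq I$ and $q(\mathbf{F}_1y)=\sigma_1q(y)$ for all $y\in Q$.
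\end{defn}

Suppose that $P$ has a basis of vectors $z_i\in P_{d_i}$, and let $q_{ij}$, $i\leq j$, be the coefficients of $q$. The definition then says that $q_{ij}\in I$ if $d_i+d_j=2$, and that
\begin{equation}\label{coeff}
(q\circ\Psi)_{ij}=\pi_0\sigma(q_{ij}),\quad\sigma(q_{ij}),\quad\sigma_1(q_{ij})\qquad\text{for }d_i+d_j=0,\ 1,\ 2 .
\end{equation}
In particular the notion is compatible with base change.

\begin{prop}\label{closed}
Let $A$ be an algebra of finite type over $\Ob_F/\pi_0^N$. Let $\mathcal{P}$ be a nilpotent display over $A$ with a symmetric bilinear form $\psi$. The functor that sends an $A$-algebra $R$ to the set of quadratic forms on $\mathcal{P}_R$ with polar form $\psi$ is represented by a closed subscheme of $\Spec A$. In particular, such a form is unique if it exists.
\end{prop}

\begin{proof}
We may assume that a basis $(z_i)$ as above exists. The equations $2q(z_i)=\psi(z_i,z_i)$ and \eqref{coeff} are polynomial in the Witt components of the $q(z_i)$. So the functor is represented by an $A$-algebra $A'$ generated by these components. Let $K$ be the cokernel of $A\to A'$. We have to show that $K=0$.

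Let $A_\infty$ be the perfection of $A/\pi_0$. Over $A_\infty$ the map $\mathbf{F}_1\colon Q\to P$ has an inverse $\mathbf{V}$. By nilpotence, $\mathbf{V}^jz_i=2y_i$ for some $j$ and some $y_i$ defined over $A_\infty$. For a form $q$ over any $A_\infty$-algebra we get
\[
\sigma_1^{-j}q(z_i)=q(\mathbf{V}^jz_i)=4q(y_i)=2\psi(y_i,y_i).
\]
The Verschiebung $\sigma_1^{-1}$ shifts components. Hence the components of $q(z_i)$ come from $A_\infty$, and $K\otimes_AA_\infty=0$. Equivalently, $\Hom_A(A_\infty,K^*)=0$ for $K^*=\Hom_{\mathbb{Z}}(K,\mathbb{Q}/\mathbb{Z})$.

If $K\neq0$, then $K^*$ has an associated prime $\mathfrak{p}$, so it contains $B=A/\mathfrak{p}$. It therefore suffices to find a non-zero linear map from the perfection of $B$ to $B$. This is a known construction in characteristic $p$. As $B^{1/2}$ is finite and torsion-free over $B$, there is a $B$-linear map $\phi_0\colon B^{1/2}\to B$ with $d=\phi_0(1)\neq0$. Let $\phi_j\colon B^{1/2^{j+1}}\to B^{1/2^j}$ be its transport by Frobenius. Then $\phi_j(d^{1/2^j})=d^{2/2^j}$. So the maps
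\[
B^{1/2^j}\to B,\qquad x\mapsto\phi_0\cdots\phi_{j-1}(d^{2/2^j}x),
\]
are compatible, and they send $1$ to $d^2\neq0$.
\end{proof}

We call a point of $\Nn_{r,s}$ \emph{even} if, locally on $S$, the form $\psi$ is the polar form of a quadratic form $q$ on the display. Every point comes locally from a ring $A$ as in Proposition~\ref{closed}. So $q$ is unique, and the even points form a closed formal subscheme. Uniqueness gives $\Phi(x,x)=t_1q(x)$ and $q(\Pi x)=\pi_0q(x)$, since in each equation both sides are quadratic forms on $\mathcal{P}$ with the same polar form. Thus $D$ is an even module and $\cF$ is a filtration of type $s$.

\begin{defn}
A point of $\Nn_{r,s}$ satisfies the \emph{straightening condition} if it is even and $\cF$ is straight in the sense of Definition~\ref{straight}. We denote by $\cN_{r,s}$ the subfunctor of these points.
\end{defn}

Since straightness is a closed condition, this proves Theorem~\ref{main}\,(1).

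\begin{rmk}\label{nonempty}
A $k$-valued point is even if and only if the hermitian norm $\langle\Pi x,x\rangle$ lies in $\varepsilon\Ob_F$ for all $x$ in its Dieudonn\'e module. An example is $P=\Lambda\otimes_{O_F}\Ob_F$ with $\mathbf{V}=\Pi\otimes\sigma^{-1}$ and $\langle x,y\rangle=\psi(\theta^{-1}x,y)$. Its Hodge filtration is $\Pi\Lambda_k$, which is straight for every $s$ by Theorem~\ref{locmod}. For this framing object, $\cN_{r,s}$ is non-empty.
\end{rmk}

\subsection{Deformation theory and the main theorem}

Let $R'\to R$ be a surjection of artinian local $\Ob$-algebras with residue field $k$, whose kernel $J$ is killed by the maximal ideal. We recall the deformation theory of displays from \cite{Zi,Ah,ACZ}. Write $I'$ for the kernel of $W(R')\to R'$. The ideal $W(J)$ is killed by $\sigma$ and by $I'+\pi_0W(R')$. The map $\sigma_1$ extends $\sigma$-linearly to $I'+W(J)$, acting on $W(J)$ by the shift of components. A nilpotent display over $R$ lifts uniquely, together with its homomorphisms, to a window $\mathcal{P}'$ for $(W(R'),I'+W(J),\sigma_1)$. Put $D'=P'/I'P'$. The lifts of $\mathcal{P}$ to a display over $R'$ correspond to the lifts $\cF'\subseteq D'$ of $\cF$ to a direct summand, and a homomorphism lifts if and only if it respects these summands.

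Quadratic forms on $\mathcal{P}'$ are defined as before, with $I'+W(J)$ in place of $I$. The next lemma is Zink's contraction argument applied to them.

\begin{lem}\label{lift}
A quadratic form $q$ on $\mathcal{P}$ lifts uniquely to a quadratic form $q'$ on $\mathcal{P}'$. It lifts to the display defined by $\cF'$ if and only if $\cF'$ is totally singular for $q'$, and then the lift is $q'$.
\end{lem}

\begin{proof}
The lifts of $q$ to the module $P'$ form a torsor under the group of quadratic forms $\delta$ with coefficients in $W(J)$. Solving \eqref{coeff} for the form on its left side turns it into a fixed point equation $q'=\mathcal{L}(q')$ on this torsor. Since $\sigma$ and $\pi_0$ kill $W(J)$, we have
\[
\mathcal{L}(q'+\delta)=\mathcal{L}(q')+\sigma_1(\delta)\circ\mathbf{V}^\sharp,
\]
where $\sigma_1$ is applied to the coefficients of $\delta$. The operator $\delta\mapsto\sigma_1(\delta)\circ\mathbf{V}^\sharp$ is nilpotent, because an iterate of $\mathbf{V}^\sharp$ has entries in $I'+\pi_0W(R')$. So there is exactly one fixed point $q'$.

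A lift of $q$ to the display defined by $\cF'$ satisfies \eqref{coeff}, so it equals $q'$. Conversely, $q'$ is a form on this display exactly when it maps the preimage of $\cF'$ into $I'$.
\end{proof}

Now start with a point of $\cN_{r,s}(R)$. By the uniqueness of lifts, the identities \eqref{even} hold on $D'$, so $D'$ is an even module over $R'$. We obtain:
\begin{equation}\label{GM}
\text{the lifts of the point to }\cN_{r,s}(R')\text{ correspond to the straight lifts }\cF'\subseteq D'\text{ of }\cF.
\end{equation}

\begin{prop}\label{rings}
The completed local ring of $\cN_{r,s}$ at any $k$-valued point is isomorphic to the completed local ring of $\rM$ at some $k$-valued point.
\end{prop}

\begin{proof}
Let $A$ be the first ring and put $\ov A=A/(\mathfrak{m}_A^2,\varpi)$. The uniqueness of lifts along $\ov A\to k$ identifies the even module $D_{\ov A}$ with $D_k\otimes_k\ov A$. Choose an isomorphism $\Lambda_k\cong D_k$, extend it to $\ov A$ by this identification, and lift it to $A$ by Lemma~\ref{normal}. The Hodge filtration then defines a homomorphism $B\to A$, where $B$ is a completed local ring of $\rM$. By \eqref{GM} it is bijective on the tangent spaces of the special fibers. So it is surjective, with kernel $\mathfrak{a}\subseteq(\mathfrak{m}_B^2,\varpi)$.

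For $N\geq2$ consider the surjection
\[
R'=B/(\mathfrak{m}_B\mathfrak{a}+\mathfrak{m}_B^N)\longrightarrow R=A/\mathfrak{m}_A^N .
\]
By Lemma~\ref{normal}, the trivialization of $D_R$ lifts to $D'$. The $R'$-valued point of $\rM$ then gives a straight lift of $\cF$. By \eqref{GM}, the map $A\to R$ lifts to $A\to R'$. This lift is surjective, because $R'\to R$ is bijective on the tangent spaces of the special fibers, and it factors through $R$. Comparing lengths gives $R'=R$. Thus $\mathfrak{a}\subseteq\mathfrak{m}_B\mathfrak{a}+\mathfrak{m}_B^N$ for all $N$, and $\mathfrak{a}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(2) and (3) for even $n$]
The properties in (2) can be checked on completed local rings, since all rings involved are excellent. So (2) follows from Proposition~\ref{rings} and Theorem~\ref{locmod}. The description of the $k$-valued points in (3) is contained in Theorem~\ref{locmod}.

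Let $A$ be a completed local ring of a flat closed formal subscheme with even points. By Lemma~\ref{normal} we have $D_A\cong\Lambda_A$. Conditions (S1) and (S2) hold over $A[1/\varpi]$ by Lemma~\ref{generic}, and hence over $A$. This proves the rest of (3).
\end{proof}

\subsection{Comparison with the Drinfeld moduli problem}

Let $(r,s)=(1,1)$, take the framing object of \cite{Ki}, and put $\mathcal{M}=\MDr\widehat\otimes_{\Ob_F}\Ob$. This formal scheme is flat of relative dimension $1$, and $\eta\colon\mathcal{M}\to\Nn_{1,1}$ is a closed immersion \cite[Lemmas 3.15 and 4.13]{Ki}.

\begin{proof}[Proof of Theorem~\ref{main}\,(4)]
Over $\mathcal{M}$ there are antisymmetric homomorphisms $\widetilde\lambda,\lambda_1\colon X\to X^\vee$ with $\varepsilon\lambda_1=\lambda+\widetilde\lambda$, such that the Rosati involution of $\widetilde\lambda$ is trivial on $O_E$ \cite[\S\S3.3, 4.3]{Ki}. Let $\langle\,,\rangle_1$ be the form attached to $\lambda_1$. Then $q(x)=\langle\Pi x,x\rangle_1$ is a quadratic form on the display. In $\varepsilon$ times its polar form, the two terms that come from $\widetilde\lambda$ cancel, and the rest is $\langle(\Pi-\ov\Pi)x,y\rangle=\varepsilon\psi(x,y)$. So the points of $\mathcal{M}$ are even, and $\mathcal{M}\subseteq\cN_{1,1}$ by part (3).

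Let $P$ be the Dieudonn\'e module of a point of $\cN_{1,1}(k)$, and put $\tau=\Pi\mathbf{V}^{-1}$. By \cite[Prop.~3.10, Lemma~3.17, Prop.~4.9, Lemma~4.15]{Ki}, the point lies in $\mathcal{M}(k)$ if $P$ is contained in a $\tau$-stable $O_E\otimes\Ob_F$-lattice on which $\psi$ is perfect and $q$ is integral. (Integrality of $q$ means that the lattice is hyperbolic, by \cite[Lemma~2.5]{Ki}.) If $P=\tau P$, such a lattice exists by \cite[Props.~2.7(3), 2.8(3)]{Ki}. Otherwise $P+\tau P$ is $\tau$-stable and $\psi$ is perfect on it \cite[Lemmas 3.6, 4.4]{Ki}. As $q$ is integral on $P$ and on $\tau P$, it is integral on their sum. Hence $\mathcal{M}(k)=\cN_{1,1}(k)$.

By part (2), the completed local rings of $\cN_{1,1}$ are domains of dimension $2$. Those of $\mathcal{M}$ are quotients of the same dimension, so they are equal.
\end{proof}

\begin{rmk}
For $r=s$, the naive space and its even locus are defined over $\Ob_F$. By parts (2) and (3), $\cN_{r,r}$ is the flat closure of the even locus, so it descends to $\Ob_F$. The isomorphism in (4) descends as well, and this recovers the main theorem of \cite{Ki} for the present moduli problem.
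\end{rmk}

\section{The moduli problem in odd dimension}\label{ODD}

Let $n=r+s=2m-1$. A unitary group in $n$ variables is the stabilizer of a vector of unit norm in a unitary group in $n+1$ variables. We use this description for the moduli problem, as in the theory of special cycles of Kudla and Rapoport. For $p>2$ such a vector would split off. In our situation it does not, so we keep the ambient formal module as part of the data.

Let $\cE$ be the Lubin-Tate $O_E$-module over $\Ob$, regarded as a formal $O_F$-module of dimension $1$ and height $2$. Fix a perfect alternating form $\langle\,,\rangle_\cE$ on its display. Then $q_\cE(x)=\langle\Pi x,x\rangle_\cE$ is a quadratic form on the display, with polar form $\psi_\cE$, say. Choose a generator $e$ of the $O_E\otimes\Ob$-module $D_\cE$. The Hodge filtration of $\cE$ is spanned by $(\Pi-\varpi)e$. The value $c=q_\cE(e)$ is a unit, and we use it to define the vector $x_0$ of Section~\ref{LA}.

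A \emph{framing object} now consists of a framing object $(\bX,\iota_\bX,\lambda_\bX)$ of dimension $n+1$ and an $O_E$-linear quasi-homomorphism $\kappa_\bX\colon\cE_k\to\bX$ with $\kappa_\bX^*\psi=\psi_\cE$.

\begin{defn}
Let $\Nn_{r,s}\subseteq\Nn_{r+1,s}$ be the locus where $\varrho^{-1}\kappa_\bX$ lifts to a homomorphism $\kappa\colon\cE_S\to X$. We put $\cN_{r,s}=\Nn_{r,s}\cap\cN_{r+1,s}$.
\end{defn}

For an example with $\cN_{r,s}$ non-empty, take $\bX$ as in Remark~\ref{nonempty}. The Dieudonn\'e module of $\cE_k$ has a generator $e_0$ with $\mathbf{V}e_0=\Pi e_0$. Then $q_\cE(e_0)\in O_F^\times$, and we can take $\kappa_\bX(e_0)=e_1+q_\cE(e_0)f_1$.

\begin{proof}[Proof of Theorem~\ref{main} for odd $n$]
The existence of $\kappa$ is a closed condition \cite[Prop.~2.9]{RZ}, so (1) follows from the even case.

On $\cN_{r,s}$ we have $\kappa^*\psi=\psi_\cE$ by rigidity, and hence $\kappa^*q=q_\cE$ by Proposition~\ref{closed}. So $D$ carries a vector $x=\kappa(e)$ with $q(x)=c$. For $R'\to R$ as in Lemma~\ref{lift}, the map $\kappa$ lifts to the windows and gives a lift $x'\in D'$ of $x$. The uniqueness in that lemma shows that $q'(x')=c$. Moreover, $\kappa$ lifts to the deformation defined by $\cF'$ if and only if $(\Pi-\varpi)x'\in\cF'$. Thus \eqref{GM} holds for $\cN_{r,s}$ with this additional condition on $\cF'$, which is \eqref{oddcond}.

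By the second assertion of Lemma~\ref{normal}, all trivializations in the proof of Proposition~\ref{rings} can be chosen to send $x_0$ to $x$, resp.\ $x'$. That proof therefore identifies the completed local rings of $\cN_{r,s}$ with completed local rings of $\rM$, and (2) follows from Theorem~\ref{locmod}. Part (3) follows from the same statement for $\cN_{r+1,s}$.
\end{proof}

\section{A theorem on symmetric matrices in characteristic 2}\label{SYM}

Let $k$ be an algebraically closed field of characteristic $2$. Let $(V,q)$ be a quadratic space of dimension $n$ that is non-degenerate, in the sense that $q$ has no non-trivial zero on the radical of $\psi$. Choose a bilinear form $\beta$ with $\beta(x,x)=q(x)$, so that $\psi=\beta+\beta\T$. It determines Chevalley's linear isomorphism $\Cl(V)\cong\bigwedge V$ \cite{Ch}. The component of degree $0$ is a linear form $\ev_\beta\colon\Cl(V)\to k$ with
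\begin{equation}\label{wick}
\ev_\beta(x_1\cdots x_l)=\Pf\big(\beta(x_i,x_j)\big)_{i<j}.
\end{equation}
This construction does not use that $q$ is non-degenerate.

For an alternating matrix $\alpha$, let $\exp\alpha$ be the element of the exterior algebra whose coordinates are the principal Pfaffians $\Pf(\alpha_I)$. Then $\exp(\alpha+\alpha')=\exp\alpha\wedge\exp\alpha'$. For an alternating tensor $\alpha$ and an alternating form $\gamma$ on the same space, put
\[
\pf(\alpha,\gamma)=\langle\exp\alpha,\exp\gamma\rangle=\sum_I\Pf(\alpha_I)\Pf(\gamma_I).
\]
It is well known that $\pf(\alpha,\gamma)^2=\det(1+\alpha\gamma)$.

\begin{thm}\label{SYMthm}
Let $2s\leq n$. Let $\mathcal{Z}_s(V)$ be the scheme of symmetric matrices $Z\colon V^*\to V$ such that
\begin{itemize}
\item[(Z1)] $Z\beta Z$ is alternating, that is, $q(Z\xi)=0$ for all $\xi\in V^*$;
\item[(Z2)] $\tr(Z\beta)=0$;
\item[(Z3)] $\pf(Z\beta Z,T\psi)=1$ as a polynomial in $T$;
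\item[(Z4)] $Z\xi_0\cdots Z\xi_s=0$ in $\Cl(V)$ for all $\xi_0,\dots,\xi_s\in V^*$.
\end{itemize}
Then $\mathcal{Z}_s(V)$ is reduced, has dimension at most $s(n-s)$, and $\mathrm{O}(V)$ permutes its irreducible components transitively. If $2s<n$, it is irreducible and normal.
\end{thm}

Let $\cA=\cA(V)$ be the graded ring defined by (Z1)--(Z3), and let $\cA_s$ be its quotient by (Z4). We will show that $\cA_s$ is a retract of a reduced ring of invariants. The proof is divided into several lemmas.

\subsection{Pfaffian identities}

Let $\alpha,\alpha',\gamma,\gamma'$ be alternating and let $\Sigma$ be symmetric. The following identities hold whenever the inverses exist. Each is verified for generic matrices by squaring both sides.
\begin{align}
\pf(g\alpha g\T,\gamma)&=\pf(\alpha,g\T\gamma g),\label{P1}\\
\pf(\alpha,\gamma+\gamma')&=\pf(\alpha,\gamma)\pf\big((1+\alpha\gamma)^{-1}\alpha,\gamma'\big),\label{P2}\\
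\pf(\alpha,\Sigma\alpha\Sigma)&=\det(1+\alpha\Sigma),\label{P3}\\
\pf\left(\begin{pmatrix}\alpha&\Sigma\\\Sigma&\alpha'\end{pmatrix},\begin{pmatrix}0&\beta\\\beta\T&0\end{pmatrix}\right)&=\det(1+\Sigma\beta)\pf(\alpha,g\alpha'g\T),\quad g=\beta(1+\Sigma\beta)^{-1}.\label{P4}
\end{align}

We compute in the completion of $\cA$. Put $b=Z\beta$ and $Z[f]=f(b)Z$ for $f\in k[[z]]$. By (Z1) we have $Z\beta Z=Z\beta\T Z$. Hence $Z[f]$ is symmetric and
\begin{equation}\label{mult}
Z[f]\,\beta\,Z[g]=Z[f]\,\beta\T Z[g]=Z[zfg].
\end{equation}
An odd power series has the form $f=zg^2$, and then $Z[f]=g(b)Z[z]g(b)\T$ is alternating.

\begin{lem}\label{ident}
\begin{enumerate}
\item The polynomial $\det(1+Tb)$ is even in $T$.
\item Let $f_1,f_2,f_3\in k[[z]]$ with $f_1,f_3$ odd, and let $\phi^2=(1+zf_2)^2+z^2f_1f_3$. Then
\[
\pf\left(\begin{pmatrix}Z[f_1]&Z[f_2]\\Z[f_2]&Z[f_3]\end{pmatrix},\begin{pmatrix}0&\beta\\\beta\T&0\end{pmatrix}\right)=\det\phi(b).
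\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The product of an alternating and a symmetric matrix has trace $0$. So $\tr b^i=\tr(Z[z^{i-2}]\cdot\beta Z\beta\T)=0$ for odd $i\geq3$, and $\tr b=0$ by (Z2). Newton's identities now show by induction that the odd coefficients vanish.

(2) Put $p(g)=\pf(Z[z],\beta Z[zg^2]\beta\T)$. Applying \eqref{P1} to the matrix $h(Z\beta\T)$ gives
\begin{equation}\label{move}
\pf\big(Z[zh^2],\beta Z[zg^2]\beta\T\big)=p(gh).
\end{equation}
Write $f_1=zg_1^2$ and $f_3=zg_3^2$, so that $\phi=1+zf_2+z^2g_1g_3$. By \eqref{P4} and \eqref{move}, the left side in (2) equals $\det(1+bf_2(b))\,p(g)$ with $g=g_1g_3/(1+zf_2)$. Thus (2) is equivalent to
\begin{equation}\label{star}
p(g)=\det\big(1+b^2g(b)\big).
\end{equation}
If $g=zh$, this is \eqref{P3} for $\alpha=Z[z]$ and $\Sigma=\beta Z[h]\beta\T$. Next let $a\in k$ and $f_1=f_2=f_3=az$. Then $\phi=1$, and the left side in (2) is $\pf(aZ[z],\psi)=1$ by \eqref{P1} and (Z3). So \eqref{star} holds for $g=a/(1+az^2)$.

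Finally, \eqref{P2} and \eqref{move} give
\[
p(g+h)=p(g)\,p\big(h/(1+z^2g)\big),
\]
and the right side of \eqref{star} satisfies the same functional equation. Every power series is a sum $a/(1+az^2)+h$ with $h(0)=0$, so \eqref{star} holds in general.
\end{proof}

\subsection{A ring of invariants}

Let $U$ be a vector space of dimension $l$, and let $G=\GL(U)$. We consider a generic symmetric matrix $Y\colon U^*\to U$, a generic matrix $A\colon U\to V$, a generic alternating form $\omega$ on $U$ and a generic bilinear form $\zeta$ on $U$. Let $N_l$ be the scheme of pairs $(A,\omega)$ with $A^*\beta=\omega$. Equivalently, it is the scheme of all $A$ with $q\circ A=0$.

\begin{lem}\label{null}
If $2l\leq n$, then $N_l$ is a reduced complete intersection, defined by the $l^2$ entries of $A^*\beta-\omega$. If $2l<n$, it is irreducible and normal.
\end{lem}

\begin{proof}
The totally singular $j$-dimensional subspaces of $V$ form a variety of dimension $j(n-j)-\binom{j+1}2$. The locus in $N_l$ where $A$ has rank $j$ has dimension larger by $jl$. Passing from $j-1$ to $j$ increases this dimension by $n+l-3j+1\geq n-2l+1$, and for $j=l$ it is the expected dimension. If $A$ is injective, its image meets the radical of $\psi$ trivially, so $A\mapsto q\circ A$ is smooth at $A$. The assertions follow from Serre's criteria, since the cone $N_l$ is connected.
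\end{proof}

Put $C_l=k[Y,A,\omega]^G$ and $B_l=(k[Y]\otimes k[N_l])^G$, graded by the degree in $Y$. For any $M$, let $\mu$ be an alternating tensor, $\delta$ a symmetric form and $\nu$ a bilinear form on $k^M$. Let $\Theta$ be an alternating form on $V\otimes k^M$. We put
\[
f(\mu,\delta,\Theta)=\pf(Y\otimes\mu,\ \omega\otimes\delta+A^*\Theta)\in C_l,\qquad\Theta_\nu=\beta\otimes\nu+\beta\T\otimes\nu\T .
\]

\begin{lem}\label{FFT}
\begin{enumerate}
\item $C_l$ is spanned by the functions $f(\mu,\delta,\Theta)$.
\item The elements of $C_l$ that vanish whenever $Y$ has rank at most $s$ are spanned by the coefficients of $T^j$, $j>s$, in the functions $f(\mu+T\,v\wedge w,\delta,\Theta)$, where $v,w\in k^M$.
\item If $2l\leq n$, then $C_l\to B_l$ is surjective, and its kernel is spanned by the differences
\begin{equation}\label{rel}
f(\mu,\delta+\nu+\nu\T,\Theta)-f(\mu,\delta,\Theta+\Theta_\nu).
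\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Call a module \emph{good} if it has a good filtration. Call a surjection of good modules good if its kernel is good. We use the following facts about products of general linear groups.
\begin{itemize}
\item[(a)] Exterior powers of $U$ and $U^*$ are good. Tensor products of good modules are good, and so is the quotient of a good module by a good submodule. Good modules have no higher cohomology \cite[II.4]{Ja}. Hence good surjections are stable under tensor products and are surjective on invariants.
\item[(b)] A map with good source that is surjective on highest weight vectors is a good surjection \cite[\S1.4]{Do1}.
\item[(c)] The $G$-invariant pairings between $\bigwedge(U\otimes k^{M'})$ and $\bigwedge(U^*\otimes k^M)$ are spanned by those induced by linear maps $k^{M'}\to k^M$. This is skew Howe duality \cite[\S3]{Do2}, \cite{AR}.
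\end{itemize}

Products of minors define a $G$-map
\begin{equation}\label{minors}
\bigoplus_{(j_1,\dots,j_N)}\ \bigotimes_i\Big(\textstyle\bigwedge^{j_i}U^*\otimes\bigwedge^{j_i}U^*\Big)\longrightarrow k[Y],
\end{equation}
where the sum runs over finite sequences of positive integers. The highest weight vectors of $k[Y]$ are the multiples of the monomials in the leading principal minors, cf.\ \cite{DP}. So \eqref{minors} is a good surjection by (b). In the same way, products of Pfaffians give a good surjection onto $k[\omega]$, and products of minors give good surjections onto $k[A]$ and $k[\zeta]$. In the last two cases one applies (b) to $G\times\GL(V)$ and $G\times G$, and then restricts to $G$.

Products of $N$ minors of $Y$ are the coordinates of $\exp(Y\otimes\mu_0)$, where $\mu_0$ is the standard alternating matrix of size $2N$. Products of Pfaffians of $\omega$ and minors of $\zeta$ and $A$ are the coordinates of elements
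\[
\exp(\omega\otimes\delta+\zeta\otimes\nu+\zeta\T\otimes\nu\T)\wedge A^*\vartheta,\qquad\vartheta\in\textstyle\bigwedge(V^*\otimes k^M),
\]
where the different factors use disjoint sets of coordinates of $k^M$. By (a), every invariant in $k[Y,A,\omega,\zeta]$ is a sum of invariant pairings of these two kinds of elements. Now apply (c). A map $k^{2N}\to k^M$ sends $\exp(Y\otimes\mu_0)$ to some $\exp(Y\otimes\mu)$. Only the even part of $\vartheta$ contributes, and the even part of an exterior algebra is spanned by the elements $\exp\Theta$. Hence $k[Y,A,\omega,\zeta]^G$ is spanned by the functions
\begin{equation}\label{withzeta}
\pf(Y\otimes\mu,\ \omega\otimes\delta+\zeta\otimes\nu+\zeta\T\otimes\nu\T+A^*\Theta).
\end{equation}
Putting $\zeta=0$ proves (1).

By (b), the summands of \eqref{minors} with $j_1>s$ give a good surjection onto the ideal of functions that vanish on matrices of rank at most $s$. The same argument now proves (2), with $v,w$ the images of the first two basis vectors of $k^{2N}$.

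For (3), make $\mathcal{R}=k[A,\omega]$ an algebra over $\mathcal{S}=k[\zeta]$ by $\zeta\mapsto A^*\beta-\omega$. By Lemma~\ref{null}, $\operatorname{Tor}_i^{\mathcal{S}}(\mathcal{R},k)=0$ for $i>0$. So the bar complex
\[
\cdots\to\mathcal{R}\otimes\mathcal{S}_+\otimes\mathcal{S}_+\to\mathcal{R}\otimes\mathcal{S}_+\to\mathcal{R}\to k[N_l]\to0
\]
is exact, where $\mathcal{S}_+$ is the augmentation ideal. It is finite in each degree and the terms $\mathcal{R}\otimes\mathcal{S}_+^{\otimes i}$ are good. By (a) and descending induction, all its kernels are good. It therefore stays exact when we tensor with $k[Y]$ and take invariants. So $C_l\to B_l$ is surjective, and its kernel is spanned by the differences between the values of \eqref{withzeta} at $\zeta=A^*\beta-\omega$ and at $\zeta=0$. After replacing $\Theta$ by $\Theta+\Theta_\nu$, these are the elements \eqref{rel}.
\end{proof}

\subsection{Proof of the theorem}

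For $l\leq l'$, extending $Y,A,\omega$ by zero defines a map $C_{l'}\to C_l$, which preserves the functions $f(\mu,\delta,\Theta)$. If the image of $Y$ lies in a subspace, these functions depend only on the restrictions of $A$ and $\omega$ to it. So by Lemma~\ref{FFT}\,(1) the map is surjective, and its kernel consists of the invariants that vanish whenever $Y$ has rank at most $l$. By Lemma~\ref{FFT}\,(2), the map is bijective in degrees at most $l$. Let $C$ be the graded limit of the $C_l$. The functions $f(\mu,\delta,\Theta)$ lie in its completion.

Put $Z_j=A(Y\omega)^jYA\T$. This matrix is symmetric, and it is alternating for odd $j$. The polynomials $\det(1+TY\omega)$ and $\det(1+z\mu\delta)$ are even. Write $\det(1+z\mu\delta)=\phi_\delta(z)^2$. Squaring shows that $\pf(Y\otimes\mu,\omega\otimes\delta)=\det\phi_\delta(Y\omega)$, so \eqref{P2} and \eqref{P1} give
\begin{equation}\label{formula}
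f(\mu,\delta,\Theta)=\det\phi_\delta(Y\omega)\cdot\pf\Big(\sum_{j\geq0}Z_j\otimes(\mu\delta)^j\mu,\ \Theta\Big).
\end{equation}

\begin{lem}\label{phi}
There is a graded homomorphism $\varphi\colon C\to\cA$ that sends $Z_j$ to $Z[z^j]$ and $\det(1+TY\omega)$ to $\det(1+Tb)$. It kills the elements \eqref{rel}.
\end{lem}

\begin{proof}
By \eqref{formula}, $C$ is generated by the entries of the $Z_j$ and the even coefficients of $\det(1+TY\omega)$. We claim that these are algebraically independent, apart from the stated symmetries. Under direct sums of triples $(Y,A,\omega)$, the $Z_j$ add and the determinants multiply. Take $l=2$, $Y=1$, $\omega_{12}=a$, and let $A$ have columns $x,y$. Then $\det(1+TY\omega)=1+a^2T^2$, and
\[
Z_j=a^j(xx\T+yy\T)\quad(j\text{ even}),\qquad Z_j=a^j(xy\T+yx\T)\quad(j\text{ odd}).
\]
Sums with fixed $a$ give $Z_j=a^j\Sigma$ for even $j$ and $Z_j=a^j\alpha$ for odd $j$, with arbitrary symmetric $\Sigma$ and alternating $\alpha$. Varying $a$ and using Vandermonde determinants, we can prescribe any finite number of the $Z_j$. Summands with $A=0$ then let us prescribe any finite number of even coefficients of the determinant. This proves the claim. Together with Lemma~\ref{ident}\,(1), it shows that $\varphi$ exists.

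The matrix $h_\delta=(1+z\mu\delta)^{-1}\mu$ is symmetric, and $v\T h_\delta v$ is an odd power series for every $v$. Let $\Xi_\delta=Z[h_\delta]$ be the block matrix obtained by applying $Z[\,\cdot\,]$ to its entries. By \eqref{formula},
\begin{equation}\label{phif}
\varphi\big(f(\mu,\delta,\Theta)\big)=\det\phi_\delta(b)\cdot\pf(\Xi_\delta,\Theta).
\end{equation}
To treat \eqref{rel} we may assume that $\nu=vw\T$ has rank one, since the general case follows by telescoping. Put $\delta'=\delta+\nu+\nu\T$ and $g=1+zh_\delta(\nu+\nu\T)$. Then $h_{\delta'}=g^{-1}h_\delta$ and $\phi_{\delta'}^2=\phi_\delta^2\det g$. By \eqref{mult} we have $(1+\Xi_\delta\Theta_\nu)^{-1}\Xi_\delta=\Xi_{\delta'}$, so \eqref{P2} gives
\[
\pf(\Xi_\delta,\Theta+\Theta_\nu)=\pf(\Xi_\delta,\Theta_\nu)\pf(\Xi_{\delta'},\Theta).
\]
By \eqref{P1}, the factor $\pf(\Xi_\delta,\Theta_\nu)$ is the left side of Lemma~\ref{ident}\,(2) for $f_1=v\T h_\delta v$, $f_2=v\T h_\delta w$ and $f_3=w\T h_\delta w$. Since $(1+zf_2)^2+z^2f_1f_3=\det g$, it equals $\det\phi_{\delta'}(b)/\det\phi_\delta(b)$. In view of \eqref{phif}, $\varphi$ kills \eqref{rel}.
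\end{proof}

\begin{lem}\label{rank}
Let $j>s$, and let $f_j$ be the coefficient of $T^j$ in $f(\mu+T\,v\wedge w,\delta,\Theta)$. Then $\varphi(f_j)$ maps to zero in the completion of $\cA_s$.
\end{lem}

\begin{proof}
Every plane in $k^M$ contains a non-zero vector $x$ with $\delta(x,x)=0$. So we may assume that $\delta(w,w)=0$, and we may write $\mu=\sum_iv_i\wedge w_i$ with $\delta(w_i,w_i)=0$. Equip $V\otimes k^M$ with the bilinear form $\widetilde\beta=\beta\otimes\delta+\Theta$ and the associated quadratic form. Let $(e_a)$ be a basis of $V$ with dual basis $(\xi_a)$. In $\Cl(V\otimes k^M)$, with products taken in increasing order, put
\[
\Gamma_h(v,w)=\sum_{|K|=h}\ \prod_{a\in K}(Z\xi_a\otimes v)\prod_{a\in K}(e_a\otimes w),
\]
and define the polynomial
\[
g_j(Z)=\ev_{\widetilde\beta}\Big(\Gamma_j(v,w)\prod_i\sum_h\Gamma_h(v_i,w_i)\Big).
\]
The subspace $V\otimes v$ generates a copy of $\Cl(V)$ if $\delta(v,v)\neq0$, and a copy of $\bigwedge V=\operatorname{gr}\Cl(V)$ otherwise. In both cases (Z4) implies that $\Gamma_j(v,w)=0$. So $g_j$ vanishes in $\cA_s$, and it suffices to show that $\varphi(f_j)=g_j(Z)$.

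We first show that $f_j=g_j(Z_0)$ whenever $(A,\omega)\in N_l$. In that case $A^*\widetilde\beta=\omega\otimes\delta+A^*\Theta$ is alternating, so $A$ induces an algebra homomorphism $A_*\colon\bigwedge(U\otimes k^M)\to\Cl(V\otimes k^M)$. By \eqref{wick}, $f(\mu,\delta,\Theta)=\ev_{\widetilde\beta}A_*\exp(Y\otimes\mu)$. For a basis $(u_i)$ of $U$, the coefficient of $T^h$ in $A_*\exp(TY\otimes v\wedge w)$ is
\[
\sum_{|I|=h}\ \prod_{i\in I}(AYu_i^*\otimes v)\prod_{i\in I}(Au_i\otimes w).
\]
Both $AU\otimes v$ and $V\otimes w$ are totally singular, so both products are alternating in their factors. Expand the second product in the minors of $A$ and absorb these minors into the first product. The result is $\Gamma_h(v,w)$ for $Z=AYA\T=Z_0$. The same applies to the pairs $(v_i,w_i)$, and so $f_j=g_j(Z_0)$.

Now fix a degree $d$. Let $V'$ be the orthogonal sum of $V$ and $d$ hyperbolic planes, and extend $\beta$ and $\Theta$ to it. Setting the new entries of $Z$ equal to zero defines a map $\cA(V')\to\cA(V)$ that is compatible with \eqref{phif} and with $g_j$. So we may assume that $2d\leq n$. Take $l=d$. Then $C$ and $C_l$ agree in degree $d$, and the degree $d$ part of $f_j-g_j(Z_0)$ vanishes in $B_l$. By Lemmas~\ref{FFT}\,(3) and~\ref{phi}, it is killed by $\varphi$.
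\end{proof}

\begin{proof}[Proof of Theorem~\ref{SYMthm}]
By Lemmas~\ref{FFT}\,(2) and~\ref{rank}, the composite $C\to\cA\to\cA_s$ factors through $C_s$. By Lemmas~\ref{FFT}\,(3) and~\ref{phi}, it factors further through a homomorphism $B_s\to\cA_s$, which sends $Z_0$ to $Z$.

Conversely, the matrix $Z_0=AYA\T$ satisfies (Z1)--(Z4) over $B_s$. Indeed, $Z_0\beta Z_0=Z_1$ is alternating, $\tr(Y\omega)=0$, $A^*\psi=0$ and $\bigwedge^{s+1}U=0$. This gives a homomorphism $\cA_s\to B_s$, and the composite $\cA_s\to B_s\to\cA_s$ is the identity. By Lemma~\ref{null}, the ring $B_s$ is reduced, and it is a normal domain if $2s<n$. These properties pass to its retract $\cA_s$.

The $k$-valued points of $\mathcal{Z}_s(V)$ are the symmetric matrices whose image lies in a totally singular subspace of dimension $s$. They form the image of a vector bundle of rank $\binom{s+1}2$ over the variety of these subspaces. That variety is homogeneous under $\mathrm{O}(V)$ and has dimension $s(n-s)-\binom{s+1}2$. This proves the remaining assertions.
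\end{proof}

\end{document}
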